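\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Partial Euler products]{Hecke's converse theorem\\ and partial Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Dirichlet series that satisfy the functional equation of a modular form of level $N$ and have prescribed Euler factors at a finite set of primes $S$. We show that they form a finite dimensional space if $\prod_{p\in S}(1-p^{-1})<2/\sqrt N$, and an infinite dimensional space if the opposite strict inequality holds. Hence a converse theorem without twists needs Euler factors at primes as large as $\exp(c\sqrt N)$. We then prove that the series of a given polynomial growth satisfying the hypotheses of the conjectural converse theorem of Bettin et al.\ form a finite dimensional space, for every level. It follows that, for such growth, finitely many Euler factors force all the others away from the level.
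\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a positive integer and let $N\in\RR_{>0}$. Write $e(z):=e^{2\pi iz}$, and let $\mathcal A$ be the space of functions
$$
f(z)=\sum_{n\geq 1}f_ne(nz)
$$
on the upper half plane whose coefficients grow at most polynomially. Set $L(s,f):=\sum f_nn^{-s}$ and
\begin{align}\label{W}
W_Nf(z):=(\sqrt Nz)^{-k}f\left(-\frac1{Nz}\right).
\end{align}
We call $(f,g)\in\mathcal A^2$ a \textbf{Hecke pair of level $N$} if $g=W_Nf$. Equivalently, $\Lambda(s,f):=(\sqrt N/2\pi)^s\Gamma(s)L(s,f)$ and $\Lambda(s,g)$ are entire, are bounded in vertical strips, and satisfy
$$
\Lambda(s,f)=i^k\Lambda(k-s,g)
$$
(see \cite[Theorem 4.3.5]{Miyake}). Hecke \cite{Hecke} proved that these pairs form a finite dimensional space if $N\leq4$ and an infinite dimensional space if $N>4$. Thus the functional equation characterizes modular forms only in the first four levels. Weil \cite{Weil} treated every level by imposing functional equations on twists by Dirichlet characters.

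It is conjectured that an Euler product can take the place of the twists \cite{FKL}. This approach began with Conrey and Farmer \cite{CF} and was continued in \cite{CFOS,Zhang}. These papers handle individual small levels using the Euler factors at a few small primes. The best results known to us are due to Booker, Lee and Zubrilina \cite{BLZ}, who work with trivial character and even weight. They obtain the conjecture for $N\leq36$, $N\neq29,31$, and they prove for every $N$ that only finitely many Euler products of a given polynomial growth satisfy the functional equation.

\subsection{Partial Euler products}

How many Euler factors are needed to remove Hecke's infinite dimensional space of solutions? Counting equations and unknowns suggests that one must go up to primes of size $\exp(c\sqrt N)$; compare the heuristic in \cite[\S1]{BLZ}. Our first theorem locates the threshold exactly.

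Let $A\in1+X\CC[X]$. We say that $f$ has \textbf{Euler factor $A$ at $p$} if the Dirichlet series $A(p^{-s})L(s,f)$ is supported on the integers prime to $p$. For a finite set of primes $S$, put
$$
\rho(S):=\prod_{p\in S}\left(1-\frac1p\right).
$$
Given polynomials $A_p,B_p\in1+X\CC[X]$ for $p\in S$, let $\mathcal H_S$ be the space of Hecke pairs $(f,g)$ of level $N$ such that $f$ has Euler factor $A_p$ and $g$ has Euler factor $B_p$ at each $p\in S$.

\begin{thm}\label{thm:intro1}
Let $S$ be a nonempty finite set of primes, and let the $A_p$ and $B_p$ be arbitrary.
\begin{enumerate}
\item If $\rho(S)<2/\sqrt N$, then $\mathcal H_S$ is finite dimensional.
\item If $\rho(S)>2/\sqrt N$, then there is a $\sigma>0$ such that the pairs in $\mathcal H_S$ with $f_n,g_n=O(n^\sigma)$ form a space of uncountable dimension.
\end{enumerate}
\end{thm}

\noindent For empty $S$ the two inequalities read $N<4$ and $N>4$, which is Hecke's dichotomy. The main assertion is (2). The linear algebra behind (1) is that of \cite[Proposition 2.1]{BLZ}, where the same inequality appears for sets of primes not dividing $2N$.

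The modular forms of weight $k$ on all finite index subgroups of $\mathrm{SL}_2(\ZZ)$ span a space of countable dimension. Combining this with Mertens' theorem, we obtain the following:

\begin{cor}\label{cor:intro1}
If $\rho(S)>2/\sqrt N$, then there is a pair $(f,g)\in\mathcal H_S$ such that $f$ is not a modular form of weight $k$ for any finite index subgroup of $\mathrm{SL}_2(\ZZ)$. In particular, if the functional equation of level $N$ and the Euler factors at the primes $p\leq P$ imply modularity, then
$$
\log P\geq\left(\tfrac12e^{-\gamma}+o(1)\right)\sqrt N
$$
as $N\to\infty$, where $\gamma$ is Euler's constant. \qed
\end{cor}

\noindent For example, the Euler factor at $2$ cannot suffice when $N>16$. The factors at $2$ and $3$ cannot suffice when $N>36$, and those at $2$, $3$ and $5$ cannot suffice when $N\geq57$.

\subsection{Twists by Ramanujan sums}\label{ssec:ram}

Now assume that $N$ is an integer, and let $\xi$ be a Dirichlet character modulo $N$. Bettin et al.\ \cite{BBB} proposed a linear substitute for the Euler product. Let
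$$
R_qf(z):=\sum_{a\in(\ZZ/q\ZZ)^\times}f\left(z+\frac aq\right)
$$
be the twist of $f$ by the Ramanujan sum modulo $q$. Let $S$ be a set of primes not dividing $N$, possibly infinite. We denote by $\mathcal V_S$ the space of $(f,g)\in\mathcal A^2$ such that
\begin{align}\label{Rq}
W_{Nq^2}R_qf=\xi(q)R_qg
\end{align}
for every $q\geq1$ whose prime factors lie in $S$. We write $\mathcal V$ for $\mathcal V_S$ when $S$ consists of all primes not dividing $N$.

Conjecture 1.1 of \cite{BBB} asserts that $f\in M_k(\Gamma_0(N),\xi)$ whenever $(f,g)\in\mathcal V$ and $\xi(-1)=(-1)^k$. It is proved there for $N\leq9$ and $N\in\{11,15,17,23\}$. The conjecture predicts in particular that these linear conditions have only a finite dimensional space of solutions. We prove this for each growth exponent.

\begin{thm}\label{thm:intro2}
There is a finite set $S_0$ of primes not dividing $N$, depending only on $N$, with the following property. For every $S\supseteq S_0$ and $\sigma>0$, the pairs in $\mathcal V_S$ with $f_n,g_n=O(n^\sigma)$ form a finite dimensional space. Any nonempty finite set $S_0$ with this property satisfies $\rho(S_0)\leq2/\sqrt N$.
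\end{thm}

Let $p\nmid N$. We say that a Hecke pair is \textbf{Eulerian at $p$} if, for some $\lambda_p\in\CC$, the Euler factors of $f$ and $g$ at $p$ are
$$
1-\lambda_pX+\xi(p)p^{k-1}X^2\quad\textrm{and}\quad1-\overline{\xi}(p)\lambda_pX+\overline{\xi}(p)p^{k-1}X^2.
$$

\begin{cor}\label{cor:intro2}
Given $N,k,\xi$ and $\sigma$, there is a finite set $S$ of primes not dividing $N$ with the following property. If a Hecke pair of level $N$ with $f_n,g_n=O(n^\sigma)$ is Eulerian at every $p\in S$, then it is Eulerian at every $p\nmid N$. Only finitely many systems $(\lambda_p)_{p\nmid N}$ arise from nonzero pairs of this kind.
\end{cor}

\noindent The last assertion is essentially \cite[Theorem 1.1]{BLZ}. What Theorem \ref{thm:intro2} adds is control of solutions that are not assumed to have any Euler factor, and this is what yields the first assertion. We do not prove that the solutions are modular. In particular, the conjectures of \cite{FKL,BBB} themselves are not settled here.

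\subsection{The method}\label{ssec:method}

Let $D:=\prod_{p\in S}p$. Near the real axis, we regard a function on $\RR/\ZZ$ as a family of functions on the cosets of $D^{-1}\ZZ/\ZZ$. Up to terms that are small in a suitable norm, the Euler factors confine the restriction to each coset to a space of dimension $\rho(S)D$. The functional equation prescribes its values on the arc $|x|<N^{-1/2}$, which contains about $2D/\sqrt N$ points of the coset. Comparing these two numbers gives the threshold.

To construct solutions we work with distributions on the boundary, where cutoff functions are available. The use of boundary distributions in place of automorphic forms is familiar from the work of Miller and Schmid \cite{MS}. The estimate that makes the construction work is of the type introduced by Lasota and Yorke \cite{LY} for transfer operators.

For Theorem \ref{thm:intro2} we use the spanning theorem of \cite{BLZ}, recalled as Theorem \ref{thm:span} below, and also their idea of comparing the Hecke operators at two primes.

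\subsection{Outline}

In \S\ref{sec:prelim} we fix norms and record some elementary lemmas. The two parts of Theorem \ref{thm:intro1} are proved in \S\ref{sec:finite} and \S\ref{sec:construct}. In \S\ref{sec:hecke} we express the conditions \eqref{Rq} in terms of Hecke operators. Theorem \ref{thm:intro2} and Corollary \ref{cor:intro2} are proved in \S\ref{sec:span}.

\section{Function-theoretic preliminaries}\label{sec:prelim}

\subsection{Operators}

For $t>0$ and a function $h$ on the upper half plane, let $V_th(z):=h(tz)$. One has
\begin{align}\label{WV}
W_N^2=(-1)^k,\qquad W_NV_t=t^{-k}V_{1/t}W_N,\qquad W_{Nt^2}V_t=V_tW_N.
\end{align}
For $d\geq1$ and a function $\Phi$ of period $1$, on either the upper half plane or $\RR$, let
$$
\Pi_d\Phi(z):=\frac1d\sum_{j\bmod d}\Phi\left(z+\frac jd\right).
$$
On $\mathcal A$ this is the projection onto the frequencies divisible by $d$. Thus $f$ has Euler factor $A$ at $p$ if and only if $\Pi_pA(V_p)f=0$. Setting $U_df:=\sum_nf_{dn}e(nz)$, we have
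\begin{align}\label{UV}
U_dV_d=1,\qquad V_dU_d=\Pi_d,\qquad q\Pi_q=\sum_{d\mid q}R_d.
\end{align}

\subsection{Norms}

Write $z=x+iy$. For $\beta>0$ and $\epsilon\geq0$, put
$$
\norm f_{\beta,\epsilon}:=\sup_{y>\epsilon}y^\beta|f(z)|,\qquad\norm f_\beta:=\norm f_{\beta,0}.
$$
If $\epsilon>0$, then $\norm f_{\beta,\epsilon}$ is finite for every $f\in\mathcal A$. The norm of a pair $\ff=(f,g)$ is the larger of the norms of its entries. We let $\mathcal B_\beta$ be the Banach space of pairs $\ff\in\mathcal A^2$ with $\norm\ff_\beta<\infty$. Directly from the definitions,
\begin{align}\label{opnorms}
\norm{\Pi_df}_{\beta,\epsilon}\leq\norm f_{\beta,\epsilon},\quad
\norm{V_df}_{\beta,\epsilon}\leq d^{-\beta}\norm f_{\beta,\epsilon},\quad
\norm{U_df}_\beta\leq d^\beta\norm f_\beta.
\end{align}
Integrating over the line $y=1/n$ gives the first of the bounds
\begin{align}\label{coeff}
|f_n|\leq e^{2\pi}n^\beta\norm f_\beta,\qquad\norm f_{\beta+1}\ll_\beta\sup_n|f_n|n^{-\beta},
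\end{align}
and summing the series gives the second. It follows from the first bound that the inclusion $\mathcal B_\alpha\subseteq\mathcal B_\beta$ is continuous for $\alpha\leq\beta$.

\begin{lem}\label{lem:FE}
Let $(f,g)$ be a Hecke pair of level $M$, and let $\beta\geq k/2$. If $y>\epsilon$ and $M|z|^2\leq\theta\leq1$, then
$$
y^\beta|f(z)|\leq\theta^{\beta-k/2}\norm g_{\beta,\epsilon}.
$$
The same holds with $f$ and $g$ interchanged.
\end{lem}

\begin{proof}
Let $z'=-1/(Mz)$. Then $|f(z)|=(M|z|^2)^{-k/2}|g(z')|$, and likewise with $f$ and $g$ interchanged. Moreover $\mathrm{Im}(z')=y/(M|z|^2)\geq y$.
\end{proof}

\begin{lem}\label{lem:low}
Let $\beta,y_0>0$. There are $n_0\geq1$ and $C>0$ such that
$$
\norm\ff_{\beta,y_0}\leq C|\ell(\ff)|+\tfrac14\norm\ff_\beta
$$
for all $\ff\in\mathcal B_\beta$, where $\ell(\ff):=(f_n,g_n)_{n\leq n_0}\in\CC^{2n_0}$.
\end{lem}

\begin{proof}
Bound the coefficients with $n>n_0$ by \eqref{coeff}, and note that
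$\sup_{y>y_0}y^\beta\sum_{n>n_0}n^\beta e^{-2\pi ny}$ tends to $0$ as $n_0\to\infty$.
\end{proof}

\subsection{Functions on a coset}

From now until the end of \S\ref{sec:construct}, the set $S$ is finite and nonempty. Let $D:=\prod_{p\in S}p$ and $\rho:=\rho(S)$, so that $\rho D=\varphi(D)$. Let $\mathcal X$ be the space of functions on $\ZZ/D\ZZ$ spanned by the characters $j\mapsto e(aj/D)$ with $(a,D)=1$. It has dimension $\varphi(D)$. A function lies in $\mathcal X$ if and only if, for each $p\in S$, it has sum zero on every coset of the subgroup of order $p$.

\begin{lem}\label{lem:Van}
Evaluation at any $\varphi(D)$ consecutive integers is an isomorphism $\mathcal X\to\CC^{\varphi(D)}$.
\end{lem}

\begin{proof}
After the basis of characters is rescaled, the matrix of this map is a Vandermonde matrix with distinct nodes $e(a/D)$.
\end{proof}

\section{Finite dimensionality}\label{sec:finite}

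We first convert Lemma \ref{lem:Van} into an inequality.

\begin{lem}\label{lem:sup}
There is a constant $C$, depending only on $S$, such that every $\Phi:\RR/\ZZ\to\CC$ satisfies
$$
\sup|\Phi|\leq C\Big(\sup_{|x|\leq\rho/2}|\Phi(x)|+\sum_{p\in S}\sup|\Pi_p\Phi|\Big).
$$
\end{lem}

\begin{proof}
Every coset of $D^{-1}\ZZ$ has a representative $x_0\in[-\rho/2,-\rho/2+D^{-1})$. The points $x_0+j/D$ with $0\leq j<\varphi(D)$ then lie in $[-\rho/2,\rho/2]$. Consider the linear map sending a function on the coset to its values at these points together with its images under the $\Pi_p$. It is injective by Lemma \ref{lem:Van}, and its matrix does not depend on $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro1}(1)]
By hypothesis we can choose $y_0>0$ with
$$
\theta:=N(\rho^2/4+y_0^2)<1.
$$
Let $\ff=(f,g)\in\mathcal H_S$, $\beta\geq k$ and $0<\epsilon<y_0$. Since $\Pi_pf=\Pi_p(1-A_p(V_p))f$, the bounds \eqref{opnorms} give $\norm{\Pi_pf}_{\beta,\epsilon}\ll2^{-\beta}\norm f_{\beta,\epsilon}$, and similarly for $g$.

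Apply Lemma \ref{lem:sup} on each horizontal line with $\epsilon<y\leq y_0$, and use Lemma \ref{lem:FE} for $|x|\leq\rho/2$. We obtain
$$
\norm\ff_{\beta,\epsilon}\leq\norm\ff_{\beta,y_0}+C(\theta^{\beta-k/2}+2^{-\beta})\norm\ff_{\beta,\epsilon},
$$
where $C$ is independent of $\ff$, $\beta$ and $\epsilon$. Fix $\beta$ so large that the last coefficient is at most $\frac12$. Absorbing that term and letting $\epsilon\to0$, we find that $\norm\ff_\beta\leq2\norm\ff_{\beta,y_0}<\infty$. Lemma \ref{lem:low} now gives $\norm\ff_\beta\ll|\ell(\ff)|$, so $\ell$ is injective on $\mathcal H_S$.
\end{proof}

\section{Constructing Hecke pairs}\label{sec:construct}

In this section we assume $\rho>2/\sqrt N$ and prove Theorem \ref{thm:intro1}(2). For $t>0$ write $t^*:=1/(Nt)$. Choose $a$ and $b$ with $N^{-1/2}<a<b<\rho/2$. Then
$$
0<b^*<a^*<N^{-1/2}<a<b<\tfrac12.
$$
Fix a smooth function $\eta:\RR\to[0,1]$ that is supported in $(-a^*,a^*)$ and equals $1$ on $[-b^*,b^*]$. We write $e_n(x):=e(nx)$.

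\subsection{Test functions}

Let $\beta\geq2$ be an integer, to be chosen later. Let
$$
\mathcal C:=C^\beta(\RR/\ZZ)/\CC,\qquad|\psi|_j:=\sup|\psi^{(j)}|\quad(1\leq j\leq\beta).
$$
This is a Banach space under $|\cdot|_\beta$. By the Arzel\`a--Ascoli theorem, its unit ball is precompact for $|\cdot|_{\beta-1}$. If $\psi$ is the representative of mean zero, then $\psi$ and its derivatives of order less than $\beta$ are bounded by $|\psi|_{\beta-1}$.

We let $W:=W_N$ act on functions of a real variable by the formula \eqref{W}. For $x\neq0$ the chain rule gives
\begin{align}\label{chain}
(Wh)^{(j)}(x)=(\sqrt Nx)^{-k-2j}h^{(j)}\left(\tfrac{-1}{Nx}\right)+\sum_{0\leq i<j}c_{ij}x^{-k-j-i}h^{(i)}\left(\tfrac{-1}{Nx}\right),
\end{align}
with constants $c_{ij}$ independent of $h$.

Call $h\in C^\beta(\RR)$ \textbf{admissible} if $Wh$ extends to an element of $C^\beta(\RR)$. Compactly supported functions are admissible, and $W$ preserves the admissible functions. Applying \eqref{chain} to $h=(-1)^kW(Wh)$, we see that an admissible $h$ satisfies $h^{(j)}(x)=O(|x|^{-k-j})$ for $j\leq\beta$. We may therefore define $\Sigma h\in\mathcal C$ by
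$$
(\Sigma h)'(x)=\sum_{n\in\ZZ}h'(x+n).
$$

For $z$ in the upper half plane, let $\kappa_z(x):=(x-z)^{-k}$. One computes that
\begin{align}\label{kappa}
W\kappa_z=(-\sqrt Nz)^{-k}\kappa_{-1/(Nz)},
\end{align}
so $\kappa_z$ is admissible. By the Lipschitz summation formula,
$$
\Sigma\kappa_z=\frac{(2\pi i)^k}{(k-1)!}\sum_{n\geq1}n^{k-1}e(nz)e_{-n}
$$
in $\mathcal C$. This includes the case $k=1$, since we work modulo constants. Thus each $F$ in the continuous dual $\mathcal C^*$ has a \textbf{transform}
\begin{align}\label{transform}
f(z):=F(\Sigma\kappa_z),\qquad f_n=\frac{(2\pi i)^k}{(k-1)!}n^{k-1}F(e_{-n})=O(n^{k-1+\beta}).
\end{align}

\subsection{Conditions on the boundary}

For $m\geq1$, define an operator on $\mathcal C$ by
$$
\mathcal U_m\psi(x):=\frac1m\sum_{j\bmod m}\psi\left(\frac{x+j}m\right).
$$
It sends $e_n$ to $e_{n/m}$ if $m\mid n$ and to $0$ otherwise, and $|\mathcal U_m\psi|_\beta\leq m^{-\beta}|\psi|_\beta$. Put
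$$
\mathcal P_A:=\prod_{p\in S}A_p(p^{1-k}\mathcal U_p),\qquad\mathcal P_B:=\prod_{p\in S}B_p(p^{1-k}\mathcal U_p).
$$
We consider pairs $F,G\in\mathcal C^*$ satisfying the following conditions:
\begin{enumerate}
\item[(B1)] $F(\mathcal P_Ae_n)=G(\mathcal P_Be_n)=0$ whenever $(n,D)>1$.
\item[(B2)] For every $h\in C^\beta(\RR)$ supported in $[-b,b]$,
$$
F(\Sigma h)=G(\Sigma W(\eta h))\quad\textrm{and}\quad G(\Sigma h)=(-1)^kF(\Sigma W(\eta h)).
$$
\end{enumerate}

\begin{prop}\label{prop:boundary}
Taking transforms defines an injective linear map from the pairs $(F,G)$ satisfying \textup{(B1)} and \textup{(B2)} to $\mathcal H_S$.
\end{prop}

\begin{proof}
Let $f$ and $g$ be the transforms of $F$ and $G$. By \eqref{transform}, the $n$th coefficient of $\prod_{p\in S}A_p(p^{-s})L(s,f)$ is a constant times $n^{k-1}F(\mathcal P_Ae_{-n})$. By (B1), this series is supported on the integers prime to $D$. Hence $f$ has the required Euler factors, and the same argument applies to $g$.

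By (B2) and the choice of $\eta$,
\begin{align}\label{annulus}
F(\Sigma h)=G(\Sigma h)=0\quad\textrm{if $h$ is supported in $a^*\leq|x|\leq b$.}
\end{align}
Suppose that $h$ is supported in $[-a,a]$. Then $(1-\eta)h$ is supported in $b^*\leq|x|\leq a$, so $W((1-\eta)h)$ is supported in $a^*\leq|x|\leq b$. By \eqref{annulus} we may therefore remove $\eta$ from (B2):
\begin{align}\label{noeta}
F(\Sigma h)=G(\Sigma Wh),\qquad G(\Sigma h)=(-1)^kF(\Sigma Wh).
\end{align}

Now let $h$ be any admissible function. Choose a smooth $\chi$ that is supported in $[-a,a]$ and equals $1$ on $[-a^*,a^*]$. Both $\chi h$ and $W((1-\chi)h)$ are supported in $[-a,a]$. Apply the second identity of \eqref{noeta} to the former and the first identity to the latter. Since $W^2=(-1)^k$, we deduce that $G(\Sigma h)=(-1)^kF(\Sigma Wh)$. Taking $h=\kappa_z$ and using \eqref{kappa} gives $g=W_Nf$.

Finally, suppose that $f=0$. Then $F$ is a distribution on $\RR/\ZZ$ with $F(e_{-n})=0$ for all $n\geq0$, and it vanishes on an interval by \eqref{annulus}. Convolve $F$ with a smooth function of small support. The complex conjugate of the result is the boundary value of a function that is holomorphic on the unit disc, continuous on its closure, and zero on an arc. Such a function is zero. Hence $F=0$, and in the same way $g=0$ implies $G=0$.
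\end{proof}

\subsection{Interpolation}

The inequality $2bD<\varphi(D)$ enters through the next two lemmas. Let $I\subset\RR/\ZZ$ be the image of $[-b,b]$.

\begin{lem}\label{lem:J}
There are functions $m_j\in C^\infty(\RR/\ZZ)$, independent of $\beta$, such that the operator
$$
\mathcal J\psi(x):=\sum_{j\bmod D}m_j(x)\psi\left(x+\frac jD\right)
$$
satisfies $\mathcal Je_n=0$ if $(n,D)>1$, and $\mathcal J\psi=\psi$ if $\psi$ is supported in $I$.
\end{lem}

\begin{proof}
The first property holds provided that $(m_j(x))_j\in\mathcal X$ for every $x$. By a partition of unity, it therefore suffices to find, for each $x_0$, a constant vector $m\in\mathcal X$ such that $\sum_jm_j\psi(x+j/D)=\psi(x)$ for all $x$ near $x_0$ and all $\psi$ supported in $I$.

If $x_0\notin I$, take $m=0$. If $x_0\in[-b,b]$, let $J$ be the set of integers $j$ with $|x_0+j/D|\leq b$. These integers are consecutive, they include $0$, and $|J|\leq2bD+1<\varphi(D)+1$. By Lemma \ref{lem:Van} there is an $m\in\mathcal X$ with $m_0=1$ and $m_j=0$ for the other $j\in J$. Since $I$ is closed, for $x$ near $x_0$ the point $x+j/D$ lies outside $I$ unless $j$ is congruent to an element of $J$. Thus $m$ has the desired property.
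\end{proof}

Let $\mathcal N\subset\mathcal C^*$ be the space of functionals that annihilate every $e_n$ with $(n,D)>1$ and every function supported in $I$.

\begin{lem}\label{lem:N}
The space $\mathcal N$ has uncountable dimension.
\end{lem}

\begin{proof}
The number of $j\bmod D$ with $x+j/D\in I$ has average $2bD<\varphi(D)$ over $x\in\RR/\ZZ$. It is therefore less than $\dim\mathcal X$ for a set of $x$ of positive measure. For each such $x$, choose a nonzero $m\in\mathcal X$ that vanishes at these $j$. The functional $\psi\mapsto\sum_jm_j\psi(x+j/D)$ kills constants because $D>1$, and it lies in $\mathcal N$. Functionals coming from distinct cosets have disjoint supports, so they are linearly independent.
\end{proof}

\subsection{Solving the equations}

Since $\mathcal Je_0=0$, the function $\mathcal J\psi$ depends only on the class of $\psi$ in $\mathcal C$. Regarding $\eta\mathcal J\psi$ as a compactly supported function on $\RR$, we define operators on $\mathcal C$ by
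$$
\mathcal W\psi:=\Sigma W(\eta\mathcal J\psi),\qquad
\mathcal E_A:=(\mathcal P_A-1)(1-\mathcal J),\qquad
\mathcal E_B:=(\mathcal P_B-1)(1-\mathcal J).
$$

\begin{lem}\label{lem:LY}
If $\beta$ is sufficiently large, then each $\mathcal L\in\{\mathcal W,\mathcal E_A,\mathcal E_B\}$ satisfies
$$
|\mathcal L\psi|_\beta\leq\tfrac14|\psi|_\beta+C_\beta|\psi|_{\beta-1}
$$
for some constant $C_\beta$.
\end{lem}

\begin{proof}
By the Leibniz rule, the $\beta$th derivatives of $\mathcal J\psi$ and $\eta\mathcal J\psi$ are bounded by $C|\psi|_\beta+O_\beta(|\psi|_{\beta-1})$. Here $C=\sup_x\sum_j|m_j(x)|$ does not depend on $\beta$. The derivatives of lower order are $O_\beta(|\psi|_{\beta-1})$. The operators $\mathcal P_A-1$ and $\mathcal P_B-1$ have norm $O(2^{-\beta})$ on $\mathcal C$, and this proves the lemma for $\mathcal E_A$ and $\mathcal E_B$.

The function $W(\eta\mathcal J\psi)$ is supported in $|x|\geq a$. Hence \eqref{chain} gives
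$$
|\mathcal W\psi|_\beta\leq C\theta_\beta|\psi|_\beta+O_\beta(|\psi|_{\beta-1}),\qquad
\theta_\beta:=\sup_x\sum_{\substack{n\in\ZZ\\|x+n|\geq a}}(\sqrt N|x+n|)^{-k-2\beta}.
$$
We have $\theta_\beta\leq(Na^2)^{1-\beta}\theta_1$ and $Na^2>1$, so $\theta_\beta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro1}(2)]
Fix $\beta$ as in Lemma \ref{lem:LY}. Give $\mathcal C^2$ the sum norms, and define
$$
\mathcal D(\psi_1,\psi_2):=\big(\psi_1+\mathcal E_A\psi_1-(-1)^k\mathcal W\psi_2,\ \psi_2+\mathcal E_B\psi_2-\mathcal W\psi_1\big).
$$
By Lemma \ref{lem:LY}, for $\Psi\in\mathcal C^2$ we have
$$
|\Psi|_\beta\leq2|\mathcal D\Psi|_\beta+4C_\beta|\Psi|_{\beta-1}.
$$
Thus every bounded sequence whose image under $\mathcal D$ converges has a convergent subsequence. This condition is equivalent to $\mathcal D$ having finite dimensional kernel and closed range \cite[Proposition 19.1.3]{Hormander}. The image of the transpose of $\mathcal D$ is then the annihilator of $\ker\mathcal D$, so it has finite codimension in $(\mathcal C^*)^2$.

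By Lemma \ref{lem:N}, the preimage of $\mathcal N^2$ under the transpose has uncountable dimension. It consists of the pairs $(F,G)$ such that
\begin{align}\label{system}
\begin{split}
F_0&:=F\circ(1+\mathcal E_A)-G\circ\mathcal W,\\
G_0&:=G\circ(1+\mathcal E_B)-(-1)^kF\circ\mathcal W
\end{split}
\end{align}
both lie in $\mathcal N$. We check that every such pair satisfies (B1) and (B2).

If $(n,D)>1$, then $\mathcal Je_n=0$. Hence $\mathcal We_n=0$ and $(1+\mathcal E_A)e_n=\mathcal P_Ae_n$, and likewise for $B$. Evaluating \eqref{system} at $e_n$ gives (B1).

If $h$ is supported in $[-b,b]$, then $\Sigma h$ is represented by $\psi(x)=\sum_nh(x+n)$, which is supported in $I$. Hence $\mathcal J\psi=\psi$, so $\mathcal E_A\psi=\mathcal E_B\psi=0$ and $\mathcal W\psi=\Sigma W(\eta h)$. Evaluating \eqref{system} at $\psi$ gives (B2).

The theorem now follows from Proposition \ref{prop:boundary} and \eqref{transform}, with $\sigma=k-1+\beta$.
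\end{proof}

\begin{rem}
Suppose that $k$ is even and $A_p=B_p$ for all $p\in S$. Then one can also require $g=\varepsilon f$, for either sign $\varepsilon$. Indeed, restrict to data with $G_0=\varepsilon F_0$. If $(F,G)$ solves \eqref{system}, then so does $(\varepsilon G,\varepsilon F)$, and we take the average of the two solutions.
\end{rem}

\section{Hecke operators and Ramanujan sums}\label{sec:hecke}

For the rest of the paper we use the notation of \S\ref{ssec:ram}. For $p\nmid N$ put $\omega_p:=\xi(p)p^{k-1}$, and define operators on $\mathcal A$ by
$$
T_p:=U_p+\omega_pV_p,\qquad T_p':=\xi(p)U_p+p^{k-1}V_p.
$$
Let $\TT_p(f,g):=(T_pf,T_p'g)$. These operators commute with one another. By \eqref{opnorms},
\begin{align}\label{Tnorm}
\norm{\TT_p\ff}_\beta\leq2p^\beta\norm\ff_\beta\qquad(\beta\geq k).
\end{align}
By \eqref{UV} we have $\Pi_p(1-\lambda V_p+\omega_pV_p^2)=V_p(T_p-\lambda)$, and there is a similar identity for $T_p'$. Hence a Hecke pair $\ff$ is Eulerian at $p$ with parameter $\lambda_p$ if and only if $\TT_p\ff=\lambda_p\ff$.

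Define $T_n$ for $(n,N)=1$ by multiplicativity and the recursion
$$
T_{p^{j+1}}=T_pT_{p^j}-\omega_pT_{p^{j-1}},\qquad T_1=1,\quad T_{p^{-1}}=0.
$$
Define $T_n'$ from the $T_p'$ by the same recursion. The polynomials that express the $T_n$ in terms of the $T_p$ form a basis of the polynomial ring.

\begin{lem}\label{lem:hecke}
A pair $(f,g)\in\mathcal A^2$ lies in $\mathcal V_S$ if and only if $W_NT_nf=T_n'g$ for every $n$ whose prime factors lie in $S$. Consequently $\mathcal V_S$ is stable under $\TT_p$ for $p\in S$, and it contains every Hecke pair that is Eulerian at all $p\in S$.
\end{lem}

\begin{proof}
Using $U_pV_p=1$ and induction on $j$, one finds
$$
U_p^j=T_{p^j}-\omega_pV_pT_{p^{j-1}},\qquad\xi(p)^jU_p^j=T'_{p^j}-p^{k-1}V_pT'_{p^{j-1}}.
$$
For $j\geq1$ we have $R_{p^j}=p^jV_p^jU_p^j-p^{j-1}V_p^{j-1}U_p^{j-1}$. Therefore
\begin{align*}
R_{p^j}&=p^jV_{p^j}\left(T_{p^j}-Y_pT_{p^{j-1}}+p^{-1}\omega_pT_{p^{j-2}}\right),\\
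\xi(p)^jR_{p^j}&=p^jV_{p^j}\left(T'_{p^j}-Y'_pT'_{p^{j-1}}+p^{-1}\omega_pT'_{p^{j-2}}\right),
\end{align*}
where
$$
Y_p:=\omega_pV_p+p^{-1}V_{1/p},\qquad Y_p':=p^{k-1}V_p+\xi(p)p^{-1}V_{1/p}.
$$
By \eqref{WV}, $W_NY_p=Y_p'W_N$. Multiply these expressions over the prime powers exactly dividing $q$, and use the last identity of \eqref{WV}. We obtain
$$
W_{Nq^2}R_qf-\xi(q)R_qg=qV_q\sum_{d\mid q}Y'_{q,d}\left(W_NT_df-T_d'g\right),
$$
where each $Y'_{q,d}$ is a polynomial in the $Y_p'$ and $Y'_{q,q}=1$. The first assertion follows by induction on $q$, and the others follow from it.
\end{proof}

\section{Applying the spanning theorem}\label{sec:span}

\subsection{Moduli prime to the level}

The following is \cite[Theorem 1.4(3)]{BLZ}, stated in dual form.

\begin{thm}[Booker, Lee and Zubrilina]\label{thm:span}
Let $M$ be a positive integer and let $p>\sqrt M$ be a prime. There is a multiple $Q'$ of $p$ such that the only function $v:\ZZ/Q'\ZZ\to\CC$ with the following two properties is zero:
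\begin{enumerate}
\item $\sum_{a\bmod p}v(u+aQ'/p)=0$ for all $u\in\ZZ$.
\item $\sum_{a\in(\ZZ/q\ZZ)^\times}v(u+aQ'/q)=0$ for all $q\mid Q'$ and $u\in\ZZ$ with
$$
\max(|u|,|u+1|)<Q'/\sqrt{\mathrm{lcm}(M,q^2)}.
$$
\end{enumerate}
\end{thm}

This theorem uses moduli $q$ that are not prime to the level, and for these we have no functional equation. The next lemma removes them. Put $\delta:=1/(2\sqrt N)$.

\begin{lem}\label{lem:coprime}
Let $p>4N^2$ be prime. There are a multiple $Q_p$ of $p$, prime to $2N$, and a constant $C$ such that every $\Phi:\RR/\ZZ\to\CC$ satisfies
$$
\sup|\Phi|\leq C\Big(\sup|\Pi_p\Phi|+\max_{q\mid Q_p}\sup_{|x|<\delta/q}|\Pi_q\Phi(x)|\Big).
$$
\end{lem}

\begin{proof}
Take $Q'$ from Theorem \ref{thm:span} with $M=(2N)^4$, and let $Q=Q_p$ be the largest divisor of $Q'$ prime to $2N$.

Suppose first that the right hand side is zero. Put $\widetilde\Phi(x):=e(Qx)\Phi(2Nx)$, and let $d\mid Q'$. If a prime $p_1$ divides both $d$ and $2N$, then $\Pi_{p_1}\widetilde\Phi=0$ because $p_1\nmid Q$. Hence $\Pi_d\widetilde\Phi=0$. Otherwise $d\mid Q$, and
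$$
\Pi_d\widetilde\Phi(x)=e(Qx)(\Pi_d\Phi)(2Nx).
$$
This vanishes for $|x|<1/(4N^2d)=\mathrm{lcm}(M,d^2)^{-1/2}$, and it vanishes identically if $d=p$. By M\"obius inversion in \eqref{UV}, for every $t\in[0,1)$ the function $v(u):=\widetilde\Phi((u+t)/Q')$ has both properties in Theorem \ref{thm:span}. Hence $\Phi=0$.

Apply this to functions supported on a single coset of $Q^{-1}\ZZ/\ZZ$. It shows that the linear forms appearing on the right hand side have no common nonzero solution on that coset. As the coset varies, only finitely many different systems of linear forms on $\CC^Q$ occur. The inequality follows.
\end{proof}

\subsection{An a priori estimate}

Fix two distinct primes $p,p'>4N^2$, and let $S_0$ be the set of prime factors of $Q_pQ_{p'}$. Fix $S\supseteq S_0$ and write
$$
\mathcal V^\beta_S:=\mathcal V_S\cap\mathcal B_\beta.
$$
This is a closed subspace of $\mathcal B_\beta$. It is stable under $\TT_p$ and $\TT_{p'}$ by Lemma \ref{lem:hecke}. For $\lambda\in\CC$ let
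$$
E_\lambda:=\{\ff\in\mathcal V_S:\TT_p\ff=\lambda\ff\}.
$$

\begin{prop}\label{prop:apriori}
There are $c>0$ and $\beta_0\geq k$ such that the following hold for all $\beta\geq\beta_0$, with $r:=cp^\beta$.
\begin{enumerate}
\item If $|\lambda|\leq r$, then $E_\lambda\subseteq\mathcal V_S^\beta$.
\item There are a constant $C$ and a map $\ell:\mathcal A^2\to\CC^m$ as in Lemma \ref{lem:low}, both depending on $\beta$, such that
$$
\norm\ff_\beta\leq C|\ell(\ff)|+r^{-1}\norm{\TT_p\ff}_\beta\qquad(\ff\in\mathcal V_S^\beta).
$$
\end{enumerate}
The analogous statements hold for $p'$.
\end{prop}

\begin{proof}
Let $\ff=(f,g)\in\mathcal V_S$, $\beta\geq k$, $y_0:=\delta/Q_p$ and $0<\epsilon<y\leq y_0$. If $d\mid q\mid Q_p$ and $|x|<\delta/q$, then $Nd^2|z|^2\leq\frac12$. By \eqref{Rq}, Lemma \ref{lem:FE} applies to $(R_df,\xi(d)R_dg)$. Since $\norm{R_dg}_{\beta,\epsilon}\leq\varphi(d)\norm g_{\beta,\epsilon}$, summing over $d\mid q$ gives
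$$
y^\beta|\Pi_qf(z)|\leq2^{k/2-\beta}\norm\ff_{\beta,\epsilon}.
$$
Next, $\Pi_pf=V_pT_pf-\omega_pV_p^2f$, so
$$
\norm{\Pi_pf}_{\beta,\epsilon}\leq p^{-\beta}\norm{\TT_p\ff}_{\beta,\epsilon}+p^{k-1-2\beta}\norm\ff_{\beta,\epsilon}.
$$
The same two bounds hold for $g$. We insert them in Lemma \ref{lem:coprime}, whose constant does not depend on $\beta$. For $\beta$ large, the terms involving $\norm\ff_{\beta,\epsilon}$ can be absorbed on the left. Thus, for suitable $c$ and $\beta_0$,
$$
\norm\ff_{\beta,\epsilon}\leq2\norm\ff_{\beta,y_0}+(2r)^{-1}\norm{\TT_p\ff}_{\beta,\epsilon}.
$$
If $\ff\in E_\lambda$ with $|\lambda|\leq r$, then the last term can be absorbed as well, and letting $\epsilon\to0$ gives (1). For (2), let $\epsilon\to0$ and apply Lemma \ref{lem:low}.
\end{proof}

Let $\tau:=\log p'/\log p$. This number is irrational.

\begin{cor}\label{cor:compare}
If $\mu$ is an eigenvalue of $\TT_{p'}$ on $E_\lambda$, then $1+|\mu|\asymp(1+|\lambda|)^\tau$, with implied constants independent of $\lambda$ and $\mu$.
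\end{cor}

\begin{proof}
Take the least $\beta\geq\beta_0$ with $cp^\beta\geq|\lambda|$. The eigenvector lies in $\mathcal B_\beta$, so \eqref{Tnorm} gives $|\mu|\leq2(p^\beta)^\tau\ll(1+|\lambda|)^\tau$. Interchanging $p$ and $p'$ gives the opposite bound.
\end{proof}

\subsection{Reconstruction}

Let $\beta\geq\beta_0$, let $r$, $\ell$ and $m$ be as in Proposition \ref{prop:apriori}, and abbreviate $\TT:=\TT_p$. Call $\ff\in\mathcal V_S^\beta$ \textbf{small} if
$$
\limsup_{j\to\infty}\norm{\TT^j\ff}_\beta^{1/j}<r.
$$

\begin{lem}\label{lem:reconstruct}
There are linear maps $K_j:\CC^m\to\mathcal B_{\beta+1}$ of norm $O(r^{-j})$ such that every small $\ff$ satisfies
\begin{align}\label{reconstruct}
\ff=\sum_{j\geq0}K_j\ell(\TT^j\ff).
\end{align}
\end{lem}

\begin{proof}
Let $\phi$ be a functional of norm at most $1$ on $\mathcal V_S^\beta$. By Proposition \ref{prop:apriori}(2) and the Hahn--Banach theorem, we can write
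$$
\phi(\ff)=c_0(\ell(\ff))+r^{-1}\phi_1(\TT\ff),
$$
where $c_0$ is a functional on $\CC^m$ of norm at most $C$ and $\phi_1$ has norm at most $1$. Iterating, we obtain
$$
\phi(\ff)=\sum_{j<J}r^{-j}c_j(\ell(\TT^j\ff))+r^{-J}\phi_J(\TT^J\ff),
$$
with the same bounds on $c_j$ and $\phi_J$. For small $\ff$ the last term tends to $0$.

Apply this to the functionals $\ff\mapsto f_n$ and $\ff\mapsto g_n$, which have norm $O(n^\beta)$ by \eqref{coeff}. The $j$th terms of the resulting expansions define the Fourier coefficients of $K_jv$ for $v\in\CC^m$. These coefficients are $O(r^{-j}n^\beta|v|)$, so the second bound in \eqref{coeff} completes the proof.
\end{proof}

For $|\lambda|<r$ let $K(\lambda):=\sum_jK_j\lambda^j$, and define
\begin{align*}
\mathcal M(\lambda):\CC^m&\longrightarrow(\mathcal B_{\beta+1}/\mathcal V_S^{\beta+1})\oplus\mathcal B_{\beta+1}\oplus\CC^m\\
v&\longmapsto\big(K(\lambda)v,\ (\TT-\lambda)K(\lambda)v,\ \ell(K(\lambda)v)-v\big).
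\end{align*}
This depends holomorphically on $\lambda$; write $\mathcal M(\lambda)=\sum_j\mathcal M_j\lambda^j$. Applying \eqref{reconstruct} to $\ff$ and to $\TT\ff$, we see that
\begin{align}\label{annihilate}
\sum_{j\geq0}\mathcal M_j\ell(\TT^j\ff)=0\qquad\textrm{for all small }\ff.
\end{align}

\begin{prop}\label{prop:generic}
The map $\mathcal M(\lambda)$ is injective for some $\lambda$.
\end{prop}

\begin{proof}
For $|\lambda|<r$ the elements of $E_\lambda$ are small, by Proposition \ref{prop:apriori}(1). Hence \eqref{reconstruct} shows that $\ell$ is an isomorphism from $E_\lambda$ onto $\ker\mathcal M(\lambda)$, with inverse $K(\lambda)$.

Let $m-d$ be the maximal rank of $\mathcal M(\lambda)$. Choose a bounded linear map $\pi$ with values in $\CC^{m-d}$ such that $\pi\mathcal M(\lambda)$ has rank $m-d$ for some $\lambda$. It then has this rank outside a discrete subset of the disc, and there $\ker\mathcal M(\lambda)=\ker\pi\mathcal M(\lambda)$. Thus, outside a discrete set, the $E_\lambda$ form a holomorphic vector bundle of rank $d$, and
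$$
\Delta(\lambda):=\det\left(\TT_{p'}|E_\lambda\right)
$$
is holomorphic. By Corollary \ref{cor:compare}, the singularities of $\Delta$ are removable.

The spaces $E_\lambda$ do not depend on $\beta$, so neither do $d$ and $\Delta$. Letting $\beta\to\infty$, we conclude that $\Delta$ is entire. By Corollary \ref{cor:compare} again, $|\Delta(\lambda)|\asymp|\lambda|^{d\tau}$ for large $|\lambda|$. Therefore $\Delta$ is a polynomial of degree $d\tau$. Since $\tau$ is irrational, $d=0$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
By \eqref{coeff}, for the first assertion it suffices to prove that $\mathcal V_S^\alpha$ is finite dimensional for every $\alpha\geq k$. Choose $\beta\geq\max(\alpha,\beta_0)$ with $r>2p^\alpha$. By \eqref{Tnorm}, $\TT$ has norm at most $2p^\alpha$ on $\mathcal V_S^\alpha$. Hence every element of this space is small, and power series converging for $|\lambda|<r$ can be evaluated at $\TT$ on it.

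By Proposition \ref{prop:generic} there is a bounded linear map $\pi$ such that $\pi\mathcal M(\lambda)$ is an $m\times m$ matrix whose determinant $H(\lambda)$ is not identically zero. Let $\sum_iM_i'\lambda^i$ be the adjugate matrix. For $\ff\in\mathcal V_S^\alpha$, equation \eqref{annihilate} gives
$$
\ell(H(\TT)\ff)=\sum_{i\geq0}M_i'\,\pi\sum_{j\geq0}\mathcal M_j\ell(\TT^j\TT^i\ff)=0,
$$
the double series being absolutely convergent. Replacing $\ff$ by $\TT^j\ff$ and using \eqref{reconstruct}, we deduce that $H(\TT)=0$ on $\mathcal V_S^\alpha$.

Write $H=PH_1$, where $P$ is a monic polynomial and $H_1$ has no zero with $|\lambda|\leq2p^\alpha$. Then $H_1(\TT)$ is invertible on $\mathcal V_S^\alpha$, so $P(\TT)=0$. Consequently, if $\ell(\TT^j\ff)=0$ for all $j<\deg P$, then the same is true for all $j$, and $\ff=0$ by \eqref{reconstruct}. Thus $\dim\mathcal V_S^\alpha\leq m\deg P$.

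For the second assertion, let $S_1$ be a nonempty finite set of primes not dividing $N$ with $\rho(S_1)>2/\sqrt N$. By Lemma \ref{lem:hecke}, $\mathcal V_{S_1}$ contains all Hecke pairs that are Eulerian with parameter $0$ at each prime of $S_1$. By Theorem \ref{thm:intro1}(2), for a suitable $\sigma$ those with coefficients $O(n^\sigma)$ form an infinite dimensional space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro2}]
Let $\alpha:=\max(\sigma+1,k)$. As $S$ runs over the finite sets containing $S_0$, the finite dimensional spaces $\mathcal V_S^\alpha$ decrease to $X:=\mathcal V\cap\mathcal B_\alpha$. Hence $\mathcal V_S^\alpha=X$ for some finite $S$. All the Hecke operators at primes not dividing $N$ act on $X$. After enlarging $S$, we may assume that each of them acts as a linear combination of those at primes of $S$.

A Hecke pair with coefficients $O(n^\sigma)$ that is Eulerian at every prime of $S$ lies in $X$, by Lemma \ref{lem:hecke}. It is therefore an eigenvector of all these operators, that is, it is Eulerian at every prime not dividing $N$. At most $\dim X$ systems of eigenvalues occur.
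\end{proof}

\subsection{Remaining work}

Three points are left open above, in addition to the question of modularity. First, Theorem \ref{thm:intro1} does not cover the case $\rho(S)=2/\sqrt N$. For integral $N$ and nonempty $S$, an elementary check shows that this occurs only for $N=9,16,25,36,49$, with $S=\{3\},\{2\},\{2,5\},\{2,3\},\{2,3,7\}$ respectively. Second, the exponent $\sigma$ produced in \S\ref{sec:construct} is large, and we do not know whether the same threshold holds for coefficients satisfying the Ramanujan bound. Third, our bound for the dimension in Theorem \ref{thm:intro2} depends on $\sigma$, whereas the conjecture of \cite{BBB} predicts that $\mathcal V$ itself is finite dimensional.

\begin{thebibliography}{CFOS07}

\bibitem[BBB$^+$18]{BBB}
S.~Bettin, J.~W. Bober, A.~R. Booker, B.~Conrey, M.~Lee, G.~Molteni, T.~Oliver, D.~J. Platt, and R.~S. Steiner.
A conjectural extension of Hecke's converse theorem.
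\emph{Ramanujan J.}, 47:659--684, 2018. arXiv:1704.02570.

\bibitem[BLZ26]{BLZ}
A.~R. Booker, M.~Lee, and N.~Zubrilina.
Towards a twistless converse theorem.
arXiv:2611.07921, 2026.

\bibitem[CF95]{CF}
J.~B. Conrey and D.~W. Farmer.
An extension of Hecke's converse theorem.
\emph{Internat. Math. Res. Notices}, (9):445--463, 1995.

\bibitem[CFOS07]{CFOS}
J.~B. Conrey, D.~W. Farmer, B.~E. Odgers, and N.~C. Snaith.
A converse theorem for $\Gamma_0(13)$.
\emph{J. Number Theory}, 122:314--323, 2007.

\bibitem[FKL08]{FKL}
D.~W. Farmer, S.~Koutsoliotas, and S.~Lemurell.
Modular forms and $L$-functions with a partial Euler product.
\emph{J. Ramanujan Math. Soc.}, 23:105--121, 2008.

\bibitem[Hec36]{Hecke}
E.~Hecke.
\"Uber die Bestimmung Dirichletscher Reihen durch ihre Funktionalgleichung.
\emph{Math. Ann.}, 112:664--699, 1936.

\bibitem[H\"or85]{Hormander}
L.~H\"ormander.
\emph{The Analysis of Linear Partial Differential Operators III}.
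Springer, 1985.

\bibitem[LY73]{LY}
A.~Lasota and J.~A. Yorke.
On the existence of invariant measures for piecewise monotonic transformations.
\emph{Trans. Amer. Math. Soc.}, 186:481--488, 1973.

\bibitem[Miy89]{Miyake}
T.~Miyake.
\emph{Modular Forms}.
Springer, 1989.

\bibitem[MS06]{MS}
S.~D. Miller and W.~Schmid.
Automorphic distributions, $L$-functions, and Voronoi summation for $\mathrm{GL}(3)$.
\emph{Ann. of Math. (2)}, 164:423--488, 2006.

\bibitem[Wei67]{Weil}
A.~Weil.
\"Uber die Bestimmung Dirichletscher Reihen durch Funktionalgleichungen.
\emph{Math. Ann.}, 168:149--156, 1967.

\bibitem[Zha26]{Zhang}
P.~Zhang.
Twisting-free converse theorems for $\Gamma_0(32)$ and $\Gamma_0(36)$.
arXiv:2611.00850, 2026.

\end{thebibliography}

\end{document}
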